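\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}{Notation}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Finite resolutions of $\LL_1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $\LL_{1,\lambda}$-space. We prove that there is an exact
sequence $0\to X\to L_1(\mu_0)\to\cdots\to L_1(\mu_k)\to 0$ with
$k\leq\lambda+\log\lambda$. Thus the $\LL_1$-spaces are precisely the spaces
obtained from the spaces $L_1(\mu)$ by passing finitely many times to the
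kernel of a surjection. We also prove that every Banach space with local
unconditional structure and finite cotype has a finite resolution by Banach
lattices. Finally, we deduce that no $\LL_1$-space contains complemented
copies of all separable $\LL_1$-spaces, and that the spaces isomorphic to a
complemented subspace of $L_1[0,1]$ form a Borel set.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a Banach space $X$ is an {\em $\LL_{p,\lambda}$-space} if each
finite dimensional subspace of $X$ lies in a finite dimensional subspace $F$
with $d(F,\ell_p^{\dim F})\leq\lambda$. It is an {\em $\LL_p$-space} if this
holds for some $\lambda$. The definition is local, and the problem of
representing these spaces globally, in terms of the classical spaces, goes
back to the papers of Lindenstrauss and Pe{\l}czy\'nski \cite{LP} and
Lindenstrauss and Rosenthal \cite{LR} which founded the theory. Those papers
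solve the problem for $1<p<\infty$. Apart from Hilbert spaces, the
$\LL_p$-spaces are, up to isomorphism, the complemented subspaces of the
spaces $L_p(\mu)$. For $p=1$ they show that $X$ is an $\LL_1$-space if and
only if $X^{**}$ is isomorphic to a complemented subspace of some $L_1(\mu)$.
This does not give a representation of $X$ itself. Indeed, all infinite
dimensional separable $\LL_1$-spaces have dual isomorphic to $\ell_\infty$.

For $p=1$ a second operation is needed. The kernel of a surjection between
$\LL_1$-spaces is an $\LL_1$-space \cite{LR}, and Lindenstrauss showed in 1964
that the kernel of a quotient map from $\ell_1$ onto $L_1[0,1]$ is not
complemented in any dual space \cite{Li64}. By iterating this construction he
obtained infinitely many isomorphism types of separable $\LL_1$-spaces
\cite{Li70}. Johnson and Lindenstrauss later found continuum many \cite{JL}.
Bourgain constructed further examples, including one with the Radon--Nikod\'ym
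property which fails the Schur property \cite{Bo}. One is then led to ask what
else is needed in order to produce every $\LL_1$-space.

Our aim in this paper is to show that nothing else is needed. Every
$\LL_1$-space is reached from the spaces $L_1(\mu)$ by taking kernels a finite
number of times, and that number is controlled by the local constant of the
space.

\begin{thm}\label{main}
A Banach space $X$ is an $\LL_1$-space if and only if there are $k\in\nn$,
measures $\mu_0,\dots,\mu_k$ and an exact sequence of bounded operators
\[
0\longrightarrow X\longrightarrow L_1(\mu_0)\longrightarrow L_1(\mu_1)
\longrightarrow\cdots\longrightarrow L_1(\mu_k)\longrightarrow 0 .
\]
If $X$ is an $\LL_{1,\lambda}$-space, or more generally if $X^*$ is
$\lambda$-injective, then we may take $k\leq\lambda+\log\lambda$. If $X$ is
separable, then in addition each $L_1(\mu_i)$ may be taken to be $L_1[0,1]$.
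\end{thm}

\begin{thm}\label{mainlust}
Let $X$ be a Banach space of finite cotype with local unconditional structure
in the sense of Gordon and Lewis. Then there is a locally split exact sequence
\[
0\longrightarrow X\longrightarrow M_0\longrightarrow\cdots\longrightarrow M_k
\longrightarrow 0
\]
in which each $M_i$ is a Banach lattice of finite cotype. In particular,
applying the operation $Y\mapsto Y^{**}/Y$ to $X$ a finite number of times
gives a space which is complemented in its bidual.
\end{thm}

An infinite sequence of the kind in Theorem \ref{main} is easily obtained from
\cite{LR}. The content of the theorem is that the sequence can be made to
stop. The bound in terms of the injectivity constant is asymptotically sharp,
as the $k$th space of Lindenstrauss has a $(k+1)$-injective dual and requires
$k$ steps.

Representation theorems and finiteness results of related kinds have appeared
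before. For $p=\infty$, Argyros, Gasparis and Motakis proved that every
infinite dimensional separable $\LL_\infty$-space arises from an abstract form
of the Bourgain--Delbaen construction \cite{AGM}. Davis, Johnson and
Lindenstrauss studied the iterates of $Y\mapsto Y^{**}/Y$, and showed that
they eventually vanish for spaces which do not contain $\ell_1^n$'s uniformly
\cite{DJL}. Homological dimensions of Banach spaces were introduced by
Wodzicki \cite{W} and developed by Cabello S\'anchez, Castillo and Garc\'ia
\cite{CCG}. Wodzicki observed that an $\LL_1$-space which is not isomorphic to
any $\ell_1(\Gamma)$ has infinite projective dimension. In this language,
Theorem \ref{main} says that the pure-injective dimension of an $\LL_1$-space
is always finite.

We prove Theorem \ref{main} in Section 3. The idea is to split a projection in
$L_1(\mu)^{**}$ into its absolutely continuous and singular parts. Each part
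gives a factorization of the identity on the next space in the sequence, and a
suitable average of the two has a smaller constant than the one we began with.
Section 4 contains the proof of Theorem \ref{mainlust} and a version for
preduals of von Neumann algebras. In Section 5 we give applications to
universality, renorming, twisted sums and Borel complexity.

\section{Preliminaries}

Scalars are real, except in Theorem \ref{vN}. By an {\em $L$-space} we mean a
space isometric to some $L_1(\mu)$, and we write $L_1$ for $L_1[0,1]$. We
regard each Banach space as a subspace of its bidual. For $\lambda\geq1$, a
space $Y$ is {\em $\lambda$-injective} if every operator $T$ into $Y$ extends
to any larger domain with norm at most $\lambda\|T\|$. The dual of an
$L$-space is $1$-injective, the dual of an $\LL_{1,\lambda}$-space is
$\lambda$-injective, and $X$ is an $\LL_1$-space if and only if $X^*$ is
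injective \cite{LP,LR}.

A subspace $X$ of $M$ is {\em locally complemented} if there is an operator
$b:M\to X^{**}$ with $bx=x$ for all $x\in X$. The following is
\cite[Proposition 5.2]{LR}, with the constant recorded.

\begin{lem}\label{kernel}
Let $q$ be a surjection from an $L$-space $M$ onto an $\LL_1$-space $Z$. Then
$X=\ker q$ is an $\LL_1$-space and is locally complemented in $M$. If $q$ is a
metric quotient map and $Z^*$ is $\lambda$-injective, then $X^*$ is
$(1+\lambda)$-injective.
\end{lem}

\begin{proof}
There is a projection $P$ of $M^*$ onto $q^*Z^*=X^\perp$. Then $I-P$ induces a
right inverse $\sigma:X^*\to M^*$ of the restriction map, with
$\|\sigma\|\leq1+\|P\|$. Hence $X^*$ is $(1+\|P\|)$-injective, and we may take
$b=\sigma^*|_M$. Under the last hypothesis we can choose $\|P\|\leq\lambda$.
\end{proof}

Set $X^{[0]}=X$ and $X^{[k+1]}=(X^{[k]})^{**}/X^{[k]}$. Let $\delta(X)$ be the
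least $k\geq0$ for which $X^{[k]}$ is complemented in its bidual, and let
$\delta(X)=\infty$ if there is no such $k$. This is an isomorphic invariant.
It vanishes on dual spaces and satisfies
\begin{equation}\label{sum}
\delta(X\oplus Y)=\max\{\delta(X),\delta(Y)\}.
\end{equation}
We compute it by means of the following form of Schanuel's lemma.

\begin{lem}\label{shift}
Let $X$ be a locally complemented subspace of a space $M$ with $\delta(M)=0$.
Then the following hold.
\begin{itemize}
\item[(a)] $\delta(X)=0$ if and only if $X$ is complemented in $M$.
\item[(b)] $\delta(M/X)=\max\{\delta(X)-1,0\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $b:M\to X^{**}$ fix $X$. If $P$ is a projection of $X^{**}$ onto $X$, then
$Pb$ is a projection of $M$ onto $X$. Together with \eqref{sum}, this proves
(a), and it proves (b) when $\delta(X)=0$.

As $M$ is complemented in $M^{**}$, there is also an operator $a:X^{**}\to M$
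which fixes $X$. The automorphisms $(f,\xi)\mapsto(f,\xi-bf)$ and
$(f,\xi)\mapsto(f-a\xi,\xi)$ of $M\oplus X^{**}$ carry the subspace
$\{(x,x):x\in X\}$ onto $X\oplus0$ and $0\oplus X$ respectively. Passing to
quotients gives
\[
(M/X)\oplus X^{**}\cong M\oplus X^{[1]}.
\]
Thus $\delta(M/X)=\delta(X^{[1]})$, which is $\delta(X)-1$ when
$\delta(X)\geq1$.
\end{proof}

A {\em resolution} of $X$ of {\em length} $k\geq1$ is an exact sequence
\[
0\longrightarrow X\longrightarrow M_0\longrightarrow\cdots\longrightarrow M_k
\longrightarrow0 .
\]
We write $X_i$ for the range of the arrow into $M_i$. Then $X_0\cong X$,
$X_{i+1}\cong M_i/X_i$ and $X_k=M_k$. The resolution is {\em locally split} if
each $X_i$ is locally complemented in $M_i$.

\begin{rem}\label{resolutions}
If each $M_i$ is an $L$-space, then Lemma \ref{kernel} and downward induction
show that each $X_i$ is an $\LL_1$-space and that the resolution is locally
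split. For any locally split resolution with $\delta(M_i)=0$ for all $i$,
Lemma \ref{shift} gives $\delta(X_i)=\max\{\delta(X)-i,0\}$. Hence
$\delta(X)\leq k$. Equality holds if and only if $X_{k-1}$ is not complemented
in $M_{k-1}$, that is, if and only if the surjection $M_{k-1}\to M_k$ has no
right inverse.
\end{rem}

For $1\leq p<\infty$, let $\KK_p$ be the class of Banach lattices in which
\[
\|f\|^p+\|g\|^p\leq\|f+g\|^p\quad\text{whenever } |f|\wedge|g|=0 .
\]
This class is closed under closed sublattices and $\ell_p$-sums. By Kakutani's
theorem, the members of $\KK_1$ are the $L$-spaces. We need the following
standard properties, for which see \cite[Theorem 1.c.4 and Section 1.f]{LT}.

\begin{fact}\label{lattice}
If $M\in\KK_p$, then $M$ has finite cotype, $M^{**}\in\KK_p$, and $M$ is a
projection band in $M^{**}$.
\end{fact}

The rest of this section is used only in Theorem \ref{borel}. We denote by
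$SB$ the standard Borel space of closed subspaces of $C(2^\nn)$ \cite{Bos}. Fix
Borel maps $d_i:SB\to C(2^\nn)$ such that $(d_i(X))_{i\in\nn}$ is a dense
sequence in $X$ for each $X\in SB$. The space $\LL(L_1)$ of operators on $L_1$
is a standard Borel space under the $\sigma$-algebra generated by the strong
operator topology. We shall use Souslin's theorem, that a set which is both
analytic and coanalytic is Borel. We shall also use the theorem that a Borel
subset of a product of Polish spaces whose sections are compact has a Borel
projection \cite[Theorems 14.11 and 28.8]{Ke}.

\begin{prop}\label{rightinv}
The operators on $L_1$ which have a right inverse form a Borel subset of
$\LL(L_1)$.
\end{prop}

\begin{proof}
Let $\Delta_n$ be the set of dyadic intervals of length $2^{-n}$. For
$T\in\LL(L_1)$ put
\[
v(T)=\sup_n\sum_{E\in\Delta_n}\|T1_E\| .
\]
The functions $\sum_{E\in\Delta_n}2^n\|T1_E\|1_E$ form a submartingale bounded
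by $\|T\|$. Its limit $\phi_T$ satisfies $\|T1_E\|\leq\int_E\phi_T$ for each
dyadic interval $E$. Hence
\begin{equation}\label{density}
\int\phi_T=v(T)\quad\text{and}\quad\|Tf\|\leq\int|f|\phi_T
\quad\text{for all }f\in L_1 .
\end{equation}

For $C,N\in\nn$, let $K_{C,N}$ be the set of $R\in\LL(L_1)$ such that
$\|R\|\leq C$ and $|R1_E|\leq N$ a.e.\ for every dyadic interval $E$. The order
interval $[-N,N]$ in $L_1$ is compact and metrizable in the weak topology. The
map $R\mapsto(R1_E)_E$ identifies $K_{C,N}$ with the set of additive families
$(r_E)$ in this interval for which $\|r_E\|\leq C|E|$. This set is closed in
the product topology, so $K_{C,N}$ becomes a compact metrizable space. We
claim that $q\in\LL(L_1)$ has a right inverse if and only if
\begin{equation}\label{criterion}
\exists C\ \forall m\ \exists N\ \exists R\in K_{C,N}\quad v(I-qR)\leq 1/m .
\end{equation}

Suppose that $qR=I$ and $\|R\|\leq C$. By monotone convergence, the function
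$h=\sup_n\sum_{E\in\Delta_n}|R1_E|$ is integrable. Put
$R_Nf=1_{\{h\leq N\}}Rf$. Then $R_N\in K_{C,N}$ and
\[
v(I-qR_N)\leq\|q\|\,v(R-R_N)\leq\|q\|\int_{\{h>N\}}h\longrightarrow0 .
\]
Conversely, suppose that $\|R_m\|\leq C$ and $v(I-qR_m)\leq1/m$ for each $m$.
Then $\inf_m\phi_{I-qR_m}=0$ a.e., so there is a measurable partition $(A_m)$
of $[0,1]$ with $\phi_{I-qR_m}\leq1/2$ a.e.\ on $A_m$. The operator
$Rf=\sum_mR_m(1_{A_m}f)$ has norm at most $C$, and $\|I-qR\|\leq1/2$ by
\eqref{density}. Thus $R(qR)^{-1}$ is a right inverse of $q$, and the claim is
proved.

Now let $q$ range over a ball of $\LL(L_1)$, which is Polish in the strong
operator topology, and let $R$ range over $K_{C,N}$. For $g\in L_\infty$, the
function $(q,R)\mapsto\langle qR1_E,g\rangle$ is separately continuous and
hence Borel. The norm of $L_1$ is a supremum of countably many functionals.
Therefore $v(I-qR)$ is Borel in $(q,R)$ and lower semicontinuous in $R$. The
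set of pairs with $v(I-qR)\leq1/m$ is thus Borel with compact sections, and so
its projection is Borel. It follows that \eqref{criterion} is a Borel
condition.
\end{proof}

\section{Iterated Factorization}

\begin{notation}
Throughout this section we fix $1\leq p<\infty$ and use the following terms.
\begin{itemize}
\item[(a)] A class $\CC$ of Banach spaces is {\em $p$-admissible} if it is
closed under finite and countable $\ell_p$-sums, and each $M\in\CC$ has a
decomposition $M^{**}=M\oplus M_s$ such that $M_s\in\CC$ and
\begin{equation}\label{lower}
\|f\|^p+\|s\|^p\leq\|f+s\|^p\quad\text{for all }f\in M,\ s\in M_s .
\end{equation}
By Fact \ref{lattice}, the class $\KK_p$ is $p$-admissible, with $M_s$ the band
complementary to $M$. From now on $\CC$ is a $p$-admissible class.
\item[(b)] A {\em $\CC$-factorization} of a Banach space $X$ consists of
spaces $L,L_0\in\CC$ and operators
\[
X\overset{J}{\longrightarrow}L\overset{B}{\longrightarrow}X^{**},\qquad
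X\overset{J_0}{\longrightarrow}L_0\overset{B_0}{\longrightarrow}X
\]
such that $x=BJx+B_0J_0x$ for all $x\in X$.
\item[(c)] The {\em defect} of this factorization is the norm of
$J^{**}B:L\to L^{**}$.
\end{itemize}
\end{notation}

Note that $B_0$ takes its values in $X$ itself, and that the norms of $J_0$
and $B_0$ do not enter into the defect. We first show that a small defect is
as good as none.

\begin{lem}\label{small}
If $X$ has a $\CC$-factorization with defect less than $1$, then $X$ is
isomorphic to a complemented subspace of $L_0$.
\end{lem}

\begin{proof}
Let $r<1$ be the defect and let $u=I-B_0J_0$. For $x\in X$ we have $ux=BJx$,
and so $\|Jux\|=\|J^{**}BJx\|\leq r\|Jx\|$. Hence
\[
\|u^{n+1}x\|=\|BJu^nx\|\leq r^n\|B\|\|J\|\|x\| .
\]
Thus $\sum u^n$ converges, and $B_0J_0=I-u$ is invertible. It follows that
$J_0$ has a left inverse.
\end{proof}

Both main theorems rest on the next proposition, which says that the defect
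drops when we pass to a suitable quotient.

\begin{prop}\label{drop}
Suppose that $X$ has a $\CC$-factorization with defect less than $m$, and let
$M=L\oplus_pL_0$. Then there is an isomorphism $j$ of $X$ onto a locally
complemented subspace of $M$ such that $Z=M/jX$ has a $\CC$-factorization with
defect less than
\[
\frac{m^2}{(1+m^p)^{1/p}} .
\]
\end{prop}

\begin{proof}
The displayed quantity is strictly increasing in $m$, and we are free to
decrease $m$ slightly. It is therefore enough to obtain a non-strict
inequality. Replacing $(J_0,B_0)$ by $(\varepsilon J_0,\varepsilon^{-1}B_0)$,
we may assume that
\[
\|J^{**}B\|+\|J_0\|\|B\|\leq m .
\]
We regard $L$ and $L_0$ as subspaces of $M$. Define $j:X\to M$ and
$b:M\to X^{**}$ by
\[
jx=(Jx,J_0x),\qquad b(f,g)=Bf+B_0g .
\]
Then $bjx=x$ for all $x\in X$, so $j$ is an isomorphism onto a locally
complemented subspace. Let $q:M\to Z$ be the quotient map.

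Put $V=j^{**}b:M\to M^{**}$, and write
\[
V=A+S,\quad\text{where }A:M\to M\text{ and }S:M\to M_s .
\]
Since $Vj=j$ and $q^{**}V=(qj)^{**}b=0$, we have
\begin{equation}\label{identities}
Aj=j,\qquad Sj=0,\qquad q^{**}S=-qA .
\end{equation}
For $g\in L_0$ we have $Vg=jB_0g$, so that
\begin{equation}\label{onLzero}
Sg=0\quad\text{and}\quad Ag\in jX\qquad(g\in L_0).
\end{equation}
For $f\in L$ we have $\|Vf\|\leq\|J^{**}Bf\|+\|J_0^{**}Bf\|\leq m\|f\|$, and
\eqref{lower} gives
\begin{equation}\label{onL}
\big(\|Af\|^p+\|Sf\|^p\big)^{1/p}\leq m\|f\|\qquad(f\in L).
\end{equation}
In particular, \eqref{onLzero} and \eqref{onL} imply that $\|S\|\leq m$.

We now construct the factorization of $Z$. Let
\[
\theta=\frac{m^p}{1+m^p}\quad\text{and}\quad C=\theta I+(1-\theta)A:M\to M .
\]
By \eqref{identities}, both $A$ and $C$ fix $jX$ pointwise. Hence $qC$, $S$
and $I-CA$ vanish on $jX$. There are therefore operators $\bar C:Z\to Z$,
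$J':Z\to M_s$ and $J_0':Z\to M$ such that
\[
\bar Cq=qC,\qquad J'q=-S,\qquad J_0'q=I-CA .
\]
Define
\[
B'=(qC)^{**}|_{M_s}:M_s\to Z^{**}\quad\text{and}\quad B_0'=q:M\to Z .
\]
Using \eqref{identities} once more,
\[
B'J'q=-\bar C^{**}q^{**}S=\bar CqA=qCA .
\]
Thus $(B'J'+B_0'J_0')q=qCA+q(I-CA)=q$. Since $q$ is onto and $M_s,M\in\CC$,
the operators $J',B',J_0',B_0'$ form a $\CC$-factorization of $Z$.

It remains to estimate the defect. We have
\[
(J')^{**}B'=(J'qC)^{**}|_{M_s}=-(SC)^{**}|_{M_s},
\]
so the defect is at most $\|SC\|$. By \eqref{identities} and \eqref{onLzero},
the operator $SC$ vanishes on $L_0$. For $f\in L$, H\"older's inequality and
\eqref{onL} give
\begin{align*}
\|SCf\|&\leq\theta\|Sf\|+(1-\theta)m\|Af\|
 =\frac{m}{1+m^p}\big(m^{p-1}\|Sf\|+\|Af\|\big)\\
&\leq\frac{m}{(1+m^p)^{1/p}}\big(\|Sf\|^p+\|Af\|^p\big)^{1/p}
 \leq\frac{m^2}{(1+m^p)^{1/p}}\|f\| .
\end{align*}
As $M=L\oplus_pL_0$, the same bound holds for $\|SC\|$.
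\end{proof}

\begin{thm}\label{general}
Let $t\geq1$, and suppose that $X$ has a $\CC$-factorization with defect at
most $t^{1/p}$. Then $X$ has a locally split resolution by members of $\CC$ of
length $k=\lfloor t+\log t\rfloor$. If $\CC=\KK_p$ and $X$ is separable, then
the spaces in the resolution may be taken separable.
\end{thm}

\begin{proof}
Let $\psi(s)=s+\log s$. Choose $t_0>t$ with $\psi(t_0)<k+1$, and put
$t_{i+1}=t_i^2/(1+t_i)$. Since $\log(1+1/s)\geq1/(1+s)$ for $s>0$,
\[
\psi(t_i)-\psi(t_{i+1})=\frac{t_i}{1+t_i}+\log\Big(1+\frac1{t_i}\Big)\geq1 .
\]
Hence $\psi(t_k)<1=\psi(1)$, and so $t_k<1$.

Start with $Z_0=X$ and apply Proposition \ref{drop} $k$ times. For
$0\leq i<k$ we obtain $M_i\in\CC$ and a locally split exact sequence
\[
0\longrightarrow Z_i\longrightarrow M_i\longrightarrow Z_{i+1}\longrightarrow0,
\]
where $Z_{i+1}$ has a $\CC$-factorization with defect less than
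$t_{i+1}^{1/p}$. By Lemma \ref{small}, there are $L_0\in\CC$ and a space $W$
with $L_0\cong Z_k\oplus W$. Let $N=\ell_p(L_0)\in\CC$. As in
Pe{\l}czy\'nski's decomposition method \cite{Pe},
\[
N\cong\ell_p(Z_k)\oplus\ell_p(W)\cong Z_k\oplus N .
\]
We splice the short exact sequences together and add the identity of $N$ to
the last surjection. This gives the locally split resolution
\[
0\to X\to M_0\to\cdots\to M_{k-1}\oplus N\to Z_k\oplus N\cong N\to0 .
\]

Suppose now that $\CC=\KK_p$. In any factorization we may replace $L$ and
$L_0$ by the closed sublattices generated by the ranges of $J$ and $J_0$, and
restrict $B$ and $B_0$ to them. This does not increase the defect. If $X$ is
separable and we do this at each stage, then all of the spaces above are
separable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A space with a resolution by $L$-spaces is an $\LL_1$-space by Remark
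\ref{resolutions}. Conversely, suppose that $X^*$ is $\lambda$-injective. Take
an isometric embedding $i:X^*\to\ell_\infty(\Gamma)$ and an operator
$P:\ell_\infty(\Gamma)\to X^*$ with $Pi=I$ and $\|P\|\leq\lambda$. Then
\[
L=\ell_\infty(\Gamma)^*,\qquad J=P^*|_X,\qquad B=i^*,\qquad J_0=0,\qquad B_0=0
\]
define a $\KK_1$-factorization of $X$ with defect at most $\lambda$. Theorem
\ref{general} gives a resolution by $L$-spaces $M_0,\dots,M_k$ with
$1\leq k\leq\lambda+\log\lambda$.

If $X$ is separable, we take each $M_i$ separable. Then $M_i$ is isomorphic to
a complemented subspace of $L_1$, so $M_i\oplus L_1\cong L_1$. For each
$0\leq i<k$, add to the resolution the exact sequence $0\to L_1\to L_1\to0$
given by the identity, placed in positions $i$ and $i+1$. Every term is then
isomorphic to $L_1$.
\end{proof}

\section{Spaces with local unconditional structure}

In this section we apply Theorem \ref{general} to two other kinds of
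admissible class. By a theorem of Figiel, Johnson and Tzafriri \cite{FJT}, a
space $X$ has local unconditional structure in the sense of Gordon and Lewis
\cite{GL} if and only if the inclusion of $X$ in $X^{**}$ factors through a
Banach lattice. When $X$ has finite cotype, the lattice can be taken in some
$\KK_p$. This is a known renorming argument of the type used in \cite{FJT}. We
include it because we need the lower estimate to have constant one.

\begin{lem}\label{renorm}
Suppose that $X$ has cotype $p<\infty$ with constant $c$. Let $E$ be a Banach
lattice, and let $J:X\to E$ and $B:E\to X^{**}$ satisfy $BJx=x$ for all
$x\in X$. Then $X$ has a $\KK_p$-factorization with defect at most
$c\|J\|\|B\|$.
\end{lem}

\begin{proof}
For $f\in E$ define
\[
\rho(f)=\sup\Big\{\Big(\sum_{i=1}^n\|Bg_i\|^p\Big)^{1/p}:
n\in\nn,\ g_i\in E,\ \sum_{i=1}^n|g_i|\leq|f|\Big\}.
\]
By local reflexivity, $X^{**}$ has cotype $p$ with constant $c$. For $(g_i)$
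as above we have $|\sum\pm g_i|\leq|f|$ for all choices of signs. Hence
\[
\|Bf\|\leq\rho(f)\leq c\|B\|\|f\| .
\]
If $\sum|g_i|\leq|f|+|h|$, the Riesz decomposition property gives
$g_i=g_i'+g_i''$ with $\sum|g_i'|\leq|f|$ and $\sum|g_i''|\leq|h|$. It follows
that $\rho$ is a lattice seminorm. Joining two families shows that
\[
\rho(f)^p+\rho(h)^p\leq\rho(|f|+|h|)^p .
\]
This inequality passes to the completion $L$ of $(E/\ker\rho,\rho)$, and so
$L\in\KK_p$. The operator $J$ induces an operator from $X$ to $L$ of norm at
most $c\|J\|\|B\|$, and $B$ induces a contraction from $L$ to $X^{**}$.
Together with $J_0=0$ and $B_0=0$, these form the required factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlust}]
By Lemma \ref{renorm} and Theorem \ref{general}, $X$ has a locally split
resolution by members of $\KK_p$, of some finite length $k$. These lattices
have finite cotype and are complemented in their biduals by Fact
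\ref{lattice}. Remark \ref{resolutions} now gives $\delta(X)\leq k$.
\end{proof}

Apart from the statement on separability, the proof of Theorem \ref{general}
makes no use of an order, and it is valid for complex scalars. We therefore
have a noncommutative version as well.

\begin{thm}\label{vN}
Let $X$ be a complex Banach space such that $X^*$ is isomorphic to a
complemented subspace of a $C^*$-algebra. Then $X$ has a locally split
resolution of finite length by preduals of von Neumann algebras.
\end{thm}

\begin{proof}
If $\mathcal M$ is a von Neumann algebra, there is a central projection
$z\in\mathcal M^{**}$ with
$\mathcal M^*=\mathcal M_*\oplus_1(1-z)\mathcal M^*$
\cite[Theorem III.2.14]{Ta}. The second summand is the predual of
$(1-z)\mathcal M^{**}$. Preduals of von Neumann algebras are also closed under
$\ell_1$-sums, so they form a $1$-admissible class.

Let $\mathcal A$ be a $C^*$-algebra, and let $i:X^*\to\mathcal A$ and
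$P:\mathcal A\to X^*$ satisfy $Pi=I$. Then $J=P^*|_X$ and $B=i^*$ give a
factorization of $X$ through $\mathcal A^*$, which is the predual of
$\mathcal A^{**}$. Now apply Theorem \ref{general}.
\end{proof}

\section{Applications}

We begin with the spaces of Lindenstrauss \cite{Li64,Li70}. Let $D_0=L_1$, and
let $D_k$ be the kernel of a metric quotient map from $\ell_1$ onto $D_{k-1}$.
The next proposition is essentially a restatement of his argument.

\begin{prop}\label{Dk}
For each $k\geq0$, the space $D_k^*$ is $(k+1)$-injective and $\delta(D_k)=k$.
\end{prop}

\begin{proof}
By Lemma \ref{kernel} and induction, $D_k^*$ is $(k+1)$-injective, and $D_k$
is locally complemented in $\ell_1$ for $k\geq1$. Lemma \ref{shift} gives
$\delta(D_{k-1})=\max\{\delta(D_k)-1,0\}$. As $L_1$ does not embed in
$\ell_1$, the space $D_1$ is not complemented in $\ell_1$. Hence
$\delta(D_1)=1$, and the remaining values follow by induction.
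\end{proof}

For $1<p<\infty$, every separable $\LL_p$-space is isomorphic to a
complemented subspace of $L_p[0,1]$. Our results show that for $p=1$ no
$\LL_1$-space can play this role, however large it is.

\begin{thm}\label{nouniversal}
A Banach space with local unconditional structure and finite cotype contains
complemented copies of only finitely many of the spaces $D_k$. In particular,
no $\LL_1$-space contains a complemented copy of every separable
$\LL_1$-space.
\end{thm}

\begin{proof}
Such a space $X$ has $\delta(X)<\infty$ by Theorem \ref{mainlust}. If $D_k$ is
isomorphic to a complemented subspace of $X$, then $k\leq\delta(X)$ by
\eqref{sum} and Proposition \ref{Dk}.
\end{proof}

The subspace $(\sum_{k\geq1}\oplus D_k)_{\ell_1}$ of $\ell_1$ has cotype $2$
and infinite $\delta$. Thus finite cotype alone does not imply the last
conclusion of Theorem \ref{mainlust}.

Although each $D_k^*$ is isomorphic to $\ell_\infty$, the constant in
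Proposition \ref{Dk} can hardly be improved by renorming $D_k$.

\begin{cor}
If $X$ is isomorphic to $D_k$ and $X^*$ is $\lambda$-injective, then
$\lambda\geq k-\log(k+1)$. Consequently, there is no $\lambda$ such that every
separable $\LL_1$-space is isomorphic to an $\LL_{1,\lambda}$-space.
\end{cor}

\begin{proof}
We may assume that $\lambda\leq k+1$. By Theorem \ref{main} and Remark
\ref{resolutions}, $k=\delta(X)\leq\lambda+\log\lambda\leq\lambda+\log(k+1)$.
\end{proof}

Next we show that, except in the trivial cases, the construction of
Lindenstrauss cannot be run backwards forever. This is a Banach space
counterpart of theorems of Benson and Goodearl \cite{BG} and Neeman \cite{Ne}
on flat modules.

\begin{cor}
Let $(X_i)_{i\geq0}$ be $\LL_1$-spaces such that each $X_i$ is isomorphic to
the kernel of a surjection from $\ell_1$ onto $X_{i+1}$. Then $X_0$ is finite
dimensional or isomorphic to $\ell_1$.
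\end{cor}

\begin{proof}
By Theorem \ref{main}, $k=\delta(X_0)$ is finite. Lemmas \ref{kernel} and
\ref{shift} show that $\delta(X_k)=0$, and hence that $X_k$ is isomorphic to a
complemented subspace of $\ell_1$. Every surjection onto such a space has a
right inverse. So if $k\geq1$, then $X_{k-1}$ is also isomorphic to a
complemented subspace of $\ell_1$. We continue down to $X_0$ and apply
Pe{\l}czy\'nski's theorem on complemented subspaces of $\ell_1$ \cite{Pe}.
\end{proof}

Recall that $\Ext(X,W)=0$ means that every exact sequence
$0\to W\to Y\to X\to0$ of Banach spaces splits. The lifting principle of
Lindenstrauss \cite{Li64,KP} states that this holds whenever $X$ is an
$\LL_1$-space and $W$ is complemented in its bidual. For a general $W$ and
separable $X$, it turns out to be enough to test the spaces $D_k$.

\begin{cor}
Let $W$ be a Banach space with $\Ext(D_k,W)=0$ for all $k\geq0$. Then
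$\Ext(X,W)=0$ for every separable $\LL_1$-space $X$. If $W$ is itself a
separable $\LL_1$-space, then it is isomorphic to a complemented subspace of
$L_1$.
\end{cor}

\begin{proof}
We use the functors $\Ext^n$ as in \cite[Section 3]{CCG}. Consider the class
of spaces $X$ with $\Ext^n(X,W)=0$ for all $n\geq1$. It contains $L_1$,
because $\Ext^{k+1}(L_1,W)=\Ext(D_k,W)$. It is closed under kernels of
surjections, because an exact sequence $0\to X\to M\to Z\to0$ gives exact
sequences
\[
\Ext^n(M,W)\longrightarrow\Ext^n(X,W)\longrightarrow\Ext^{n+1}(Z,W).
\]
By Theorem \ref{main}, it contains every separable $\LL_1$-space. If $W$ is a
separable $\LL_1$-space, then the first step of its resolution is an exact
sequence $0\to W\to L_1\to X\to0$ with $X$ a separable $\LL_1$-space, and this
sequence splits.
\end{proof}

We finish with an application to Borel complexity. For each $p$, the
$\LL_p$-spaces form a Borel subset of $SB$ \cite{GS,CDDK}. For $1<p<\infty$ it
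follows that the spaces isomorphic to a complemented subspace of $L_p[0,1]$
form a Borel set. For $p=1$ the definition shows only that the corresponding
set is analytic. A finite resolution supplies an analytic description of its
complement.

\begin{thm}\label{borel}
For each $n\geq0$, the set
\[
\DD_n=\{X\in SB: X\text{ is an $\LL_1$-space and }\delta(X)=n\}
\]
is Borel. In particular, the spaces isomorphic to a complemented subspace of
$L_1$ form a Borel subset of $SB$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, the sets $\DD_n$ partition the Borel set of
$\LL_1$-spaces in $SB$. If all of them are analytic, then each is also
coanalytic and hence Borel. So it suffices to prove that they are analytic.

Fix a countable dense set $G\subset L_1$. Consider the pairs
$(X,(f_i))\in SB\times L_1^\nn$ for which $d_i(X)\mapsto f_i$ extends to an
isomorphism of $X$ onto $F_0=\overline{\operatorname{span}}\{f_i:i\in\nn\}$.
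These pairs form a Borel set, since the condition can be tested on rational
linear combinations.

By Theorem \ref{main} and Lemma \ref{shift}, $\DD_0$ consists of the spaces
isomorphic to a complemented subspace of $L_1$. Thus $X\in\DD_0$ if and only
if there are $(f_i)$ as above and $P\in\LL(L_1)$ such that $Pf_i=f_i$ for all
$i$ and $\dist(Pg,F_0)=0$ for all $g\in G$. Hence $\DD_0$ is analytic.

Let $n\geq1$. We claim that $X\in\DD_n$ if and only if there is a resolution
\begin{equation}\label{witness}
0\longrightarrow X\longrightarrow L_1\overset{T_1}{\longrightarrow}L_1
\overset{T_2}{\longrightarrow}\cdots\overset{T_n}{\longrightarrow}L_1
\longrightarrow0
\end{equation}
in which $T_n$ has no right inverse. By Remark \ref{resolutions}, we need only
show that each $X\in\DD_n$ has a resolution of length $n$ by copies of $L_1$.
Take the resolution given by Theorem \ref{main}, whose length is at least $n$.
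We have $\delta(X_n)=0$, so $X_n$ is complemented in $L_1$ and
$X_n\oplus L_1\cong L_1$. Cut the resolution off at $X_n$ and add the identity
of $L_1$ to the last surjection. This proves the claim.

Given $(f_i)$ and $T_1,\dots,T_n$, let $F_r=\overline{T_r(L_1)}$ for
$1\leq r\leq n$. The sequence \eqref{witness} is exact if and only if
$F_n=L_1$ and there is $K\in\nn$ such that
\[
T_r(F_{r-1})=\{0\}\quad\text{and}\quad\dist(g,F_{r-1})\leq K\|T_rg\|
\qquad(g\in G,\ 1\leq r\leq n).
\]
Indeed, the displayed conditions say that $T_r$ has kernel $F_{r-1}$ and
closed range. The rational span of $(f_i)$ is dense in $F_0$, the set $T_r(G)$
is dense in $F_r$, and the map $(T,f)\mapsto Tf$ is Borel. So exactness is a
Borel condition on $((f_i),T_1,\dots,T_n)$. The condition that $T_n$ has no
right inverse is Borel by Proposition \ref{rightinv}. Hence $\DD_n$ is the
projection of a Borel set, and the proof is complete.
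\end{proof}

\end{document}
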